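\documentclass[abstract=true]{scrartcl}
\usepackage{lmodern,amssymb,amsmath,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\intercal}
\DeclareMathOperator{\g}{g}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lin}{lin}

\title{On generic $\Delta$-modular integer matrices with any number of rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many columns can an integer matrix with $r$ rows have, if all its $r\times r$ minors are non-zero and at most $\Delta$ in absolute value?
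We answer this question up to an absolute constant factor, simultaneously for all $r$ and~$\Delta$.
The maximal number of columns exceeds~$r$ by $\Theta(r\Delta^{1/(r-1)})$ if $\Delta\geq 2^r$, and by $\Theta(1+\log_2\Delta/\log_2(2r/\log_2\Delta))$ if $2\le\Delta\leq 2^r$.
In particular, the uniform matroid $U_{r,2r}$ has an integer representation with minors of size $2^{\cO(r)}$, and this is best possible.
As a consequence of our bounds, integer programs with a generic constraint matrix can be solved in time polynomial in both the input size and~$\Delta$.
\end{abstract}

\section{Introduction}

Integer programs of the form
\begin{equation}\label{eq:IP}
\max\{c^\T x : A^\T x\le b,\ x\in\Z^r\}\,,
\end{equation}
with $A\in\Z^{r\times n}$ of rank~$r$, $b\in\Z^n$ and $c\in\Z^r$, are $\mathrm{NP}$-hard in general, but they reduce to linear programs if~$A$ is unimodular.
A natural parameter between these extremes is the largest absolute value $\Delta(A)$ of an $r\times r$ minor of~$A$.
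Following Kriepke \& Schymura~\cite{KS}, we call $A$ \emph{$\Delta$-modular} if $\Delta(A)=\Delta$, \emph{$\Delta$-submodular} if $\Delta(A)\le\Delta$, and \emph{generic} if none of its $r\times r$ minors vanishes.
It is conjectured that~\eqref{eq:IP} is solvable in polynomial time for every fixed value of~$\Delta(A)$.
For generic matrices this is known~\cite{AEG,JB}, and the reason is that such matrices have few columns.

This leads to the \emph{column number problem}.
Let $\g(\Delta,r)$ and $\g'(\Delta,r)$ be the maximal number of columns of a generic $\Delta$-modular and of a generic $\Delta$-submodular matrix with~$r$ rows, respectively, so that $\g'(\Delta,r)=\max_{\delta\le\Delta}\g(\delta,r)$.
We work with~$\g'$, which is the function relevant for algorithms and for matroids.
For recent progress without the genericity assumption we refer to~\cite{KL,PGTM}.

The case of two rows is well understood: $\g'(\Delta,2)$ is determined in~\cite{KS} for all large~$\Delta$ (see also~\cite{BFKKS}).
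For $r\ge3$, Kriepke, Kyureghyan \& Schymura~\cite{KKS} proved
\begin{equation}\label{eq:known}
c_r\,\Delta^{\frac1{r-1}}\le \g'(\Delta,r)\le \min\bigl\{130\,r^3\Delta^{\frac2r},\ \max\{r+1,2\Delta\}\bigr\}\,,
\end{equation}
where $c_r>0$ depends on~$r$.
For fixed~$r$, one can deduce from the covering theorem of B\'ar\'any, Harcos, Pach \& Tardos~\cite{BHPT} that the exponent on the left is the correct one.
In integer programming, however, $r$ is the number of variables, and for growing~$r$ the known bounds are far apart.
For instance, the least~$\Delta$ that allows for $2r$ columns is at least~$r$ by~\eqref{eq:known}, and at most $r^{r/2}2^{\cO(r)}$ by results on generic matrices with small entries~\cite{KaLo,KoSu}.

In this paper, we find the order of magnitude for all values of the two parameters.

\begin{theorem}\label{thm:main}
For all integers $r,\Delta\ge2$, we have
\[
\g'(\Delta,r)-r=
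\begin{cases}
\Theta\bigl(r\,\Delta^{\frac1{r-1}}\bigr) &,\textrm{ if }\Delta\ge2^r\\[4pt]
\Theta\Bigl(1+\dfrac{\log_2\Delta}{\log_2(2r/\log_2\Delta)}\Bigr) &,\textrm{ if }\Delta\le2^r\,,
\end{cases}
\]
where the implied constants are absolute.
\end{theorem}

It is convenient to prove this in inverse form.
Let $\D(r,n)$ be the minimum of $\Delta(A)$ over all generic matrices $A\in\Z^{r\times n}$.

\begin{theorem}\label{thm:D}
There is an absolute constant~$C$ such that for $2\le r\le n-2$ and $k=\min\{r,n-r\}$,
\[
\Bigl(\frac n{8k}\Bigr)^{k-1}\le\D(r,n)\le\Bigl(\frac{Cn}k\Bigr)^{k-1}
\qquad\textrm{and}\qquad\binom nr\le\D(r,n)^C\,.
\]
\end{theorem}

Our approach is as follows.
For the lower bounds on $\D(r,n)$, we count the zero entries of a discrete Gaussian vector in the row lattice of~$A$.
The upper bound is the difficult part, above all when $n/r$ is small.
A dense random integer matrix has minors of size at least $r^{r/2}2^{-\cO(r)}$, which is too large, whereas a sparse matrix is not generic.
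We therefore border a sparse random matrix by successively smaller and denser groups of rows and columns, which cost only a factor $2^{\cO(r)}$ in the minors.
We then show that, outside one exceptional event, each minor vanishes with a probability that is inversely proportional to our bound on its size, up to a factor $2^{\cO(r)}$.
For this we follow a variant of the least common denominator of Rudelson \& Vershynin~\cite{RV} from one group to the next.
When $n/r$ is large, we instead select short vectors of a random lattice by a weighted greedy process.

The last inequality in Theorem~\ref{thm:D} says that a generic matrix has only polynomially many minors in terms of~$\Delta$.
This allows us to make the algorithmic result of~\cite{AEG} polynomial in~$\Delta$.

\begin{corollary}\label{cor:IP}
For generic~$A$, the integer program~\eqref{eq:IP} can be solved deterministically in time polynomial in the input size and~$\Delta(A)$.
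\end{corollary}

Our results also have a meaning in matroid theory.
Let $\mathcal M_\Delta$ be the class of matroids representable by a $\Delta$-submodular matrix, whose excluded minors are studied by Oxley \& Walsh~\cite{OW}.
The uniform matroid $U_{r,n}$ lies in $\mathcal M_\Delta$ if and only if $\D(r,n)\le\Delta$.
Thus, the largest~$r$ with $U_{r,2r}\in\mathcal M_\Delta$ is of order $\log\Delta$.
Theorem~\ref{thm:D} even yields exact values: for every fixed non-integer $a>0$ and all large~$r$, we get $\g'(\lfloor r^a\rfloor,r)=r+\lceil a\rceil$.
The case $a<1$ follows from~\eqref{eq:known}.

\medskip
Section~\ref{sec:aux} contains the estimates that we rely on, and Section~\ref{sec:lower} the lower bound on $\D(r,n)$.
The two constructions are given in Sections~\ref{sec:sparse} and~\ref{sec:dense}.
In Section~\ref{sec:proofs} we derive the results stated above, and in Section~\ref{sec:limits} we describe what remains open.
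Throughout, $C$ and~$c$ are positive absolute constants that may change from line to line, and all $\cO$-constants are absolute.

\section{Auxiliary estimates on lattices and random sums}\label{sec:aux}

\subsection{Lattices}

Let $\Lambda$ be a lattice of rank~$r$, with dual $\Lambda^*$ and successive minima $\lambda_i(\Lambda)$.
Write $\rho_s(x)=e^{-\pi\|x\|^2/s^2}$ and $\rho_s(S)=\sum_{x\in S}\rho_s(x)$.
Poisson summation gives, for $v\in\lin\Lambda$,
\begin{equation}\label{eq:poisson}
\rho_s(\Lambda+v)\le\rho_s(\Lambda)=\frac{s^r}{\det\Lambda}\,\rho_{1/s}(\Lambda^*)\,,
\qquad\textrm{and so}\qquad\rho_s(\Lambda)\ge\frac{s^r}{\det\Lambda}\,.
\end{equation}
Banaszczyk~\cite{Ban} showed that
\begin{equation}\label{eq:ban}
\sum_{x\in\Lambda}\|x\|^2\rho_s(x)\le\frac{rs^2}{2\pi}\rho_s(\Lambda)\,,
\qquad\textrm{and}\qquad\rho_s(\Lambda)\le2\ \textrm{ if }\lambda_1(\Lambda)\ge s\sqrt r\,.
\end{equation}
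By Henk~\cite{Henk},
\begin{equation}\label{eq:henk}
|\{x\in\Lambda:\|x\|\le h\}|\le2^r\prod_{i=1}^r\bigl(1+2h/\lambda_i(\Lambda)\bigr)\,,
\end{equation}
which is at most $(6h)^r/\det\Lambda$ if $\lambda_r(\Lambda)\le h$.
We also need a rational subspace in which no vector is concentrated on few coordinates.

\begin{lemma}\label{lem:expander}
There is a constant $0<\gamma\le1/100$ with the following property.
For every large~$r$, there are $r\le r'\le2r$ and $X\in\{0,1\}^{(r'-r)\times r'}$, of full row rank and with $\cO(1)$ ones per column, such that $\|y_I\|_1\le\frac12\|y\|_1$ for all $y\in Y:=\ker X$ and all $|I|\le\gamma r$.
\end{lemma}

\begin{proof}
For small~$\gamma$, there are unbalanced expanders of bounded left degree whose adjacency matrices have $2r$ columns and at most~$r$ rows, and whose kernels satisfy this inequality~\cite[Thm.~3 and Sect.~2.1]{BGIKS}.
Delete columns until the kernel has dimension~$r$, and then delete redundant rows.
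\end{proof}

\subsection{Random sums}

We say that a random integer~$\xi$ has \emph{rate}~$\omega$, if it is a sum of independent uniform signs whose number is Poisson distributed with mean~$\omega$.
Then $\E|\xi|\le\E\xi^2=\omega$ and
\[
\E e^{2\pi it\xi}=e^{-\omega(1-\cos2\pi t)}\le e^{-8\omega\dist(t,\Z)^2}\,.
\]
In particular, $\xi$ takes every value with probability at most $e^{-c\min\{\omega,1\}}$.

For a real random variable~$Z$, let $Q(Z)=\sup_z\Pr[|Z-z|\le1]$.
For a vector~$x$ and a set~$J$ of coordinates, let $f_J(x)=\sum_{j\in J}\dist(x_j,\Z)^2$, and write $f(x)$ if~$J$ consists of all coordinates.
Suppose that~$a$ has independent entries, of rate at least~$\omega$ on~$J$.
Esseen's inequality~\cite{Ess} gives
\begin{equation}\label{eq:esseen}
Q(a^\T x)\le C\int_0^1e^{-8\omega f_J(tx)}\,dt\,.
\end{equation}
By H\"older's inequality, it follows that
\begin{equation}\label{eq:LO}
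Q(a^\T x)\le C/\sqrt{\omega|J|}\qquad\textrm{if }|x_j|\ge1\textrm{ for all }j\in J\,.
\end{equation}

The first lemma is a standard argument going back to Odlyzko~\cite{Odl}.

\begin{lemma}\label{lem:rank}
Let~$B$ have $k$ rows and independent entries of rate at least~$\omega$, let $E$ be a fixed subspace and $j>0$.
Then $\dim(E\cap\ker B)\le\max\{\dim E-k,0\}+j$, except with probability $2^k\exp(-c\min\{\omega,1\}j^2)$.
\end{lemma}

\begin{proof}
Impose the rows one by one.
If the inequality fails, then more than~$j$ rows are orthogonal to the current subspace, which has dimension more than~$j$.
For such a row, more than~$j$ specified entries are determined by the other ones.
\end{proof}

\begin{lemma}\label{lem:ball}
Let $B$ have independent rows $a_1,\dots,a_k\in\R^m$.
Let $U\subseteq\R^k$ be a subspace, and let $P\subseteq\R^m$ be a Cartesian product of points, closed half-lines and lines, with $d=\dim P+\dim U\le k$.
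If $Q(a_l^\T x)\le p\le1$ for all~$l$ and all $x\in P$, then
\[
\Pr\bigl[\,\|Bx-w\|_1\le k\textrm{ for some }x\in P,\ w\in U\,\bigr]\le C^kp^{k-d}\,.
\]
\end{lemma}

\begin{proof}
At the cost of a factor $2^k$, we cut each line into two half-lines.
Then the polyhedron $\{(x,w,\zeta)\in P\times U\times\R^k:-\zeta\le Bx-w\le\zeta\}$ is pointed, and $\sum_l\zeta_l$ is minimized at a vertex.
There, $(x,w)$ is the unique solution of a system that sets some~$x_j$ to their endpoints and contains at most~$d$ of the equations $a_l^\T x=w_l$.
There are at most $4^k$ ways to choose the indices of such a system.
For each of them, condition on the rows that occur in it, which determines $(x,w)$.
The vector of the remaining residuals $a_l^\T x-w_l$ must lie in an $\ell_1$-ball of radius~$k$.
This ball is covered by $C^k$ unit cubes, each of which has probability at most $p^{k-d}$.
\end{proof}

The proof of the next lemma uses the method of Hal\'asz~\cite{Hal}, in the form in which it is applied by Nguyen \& Vu~\cite{NV}.

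\begin{lemma}\label{lem:halasz}
Let $R\le r$ be sufficiently large, let $1\le H\le\exp(R^{1/4})$ and $|J|\le2r$.
Let $a\in\Z^J$ have independent entries of rate $R^2/r$, and let $\mathcal A\subseteq\R^J$ be an affine subspace of dimension at most~$r$.
Then
\[
\sum_vQ(a^\T v)^r\le(C/R)^r\,,
\]
where~$v$ runs over the integer vectors in $\mathcal A\cap[-H,H]^J$ with at least $\gamma r/2$ non-zero entries.
\end{lemma}

\begin{proof}
Choose a prime $RH\le p\le2RH$.
Each~$v$ is determined by its residues modulo~$p$ on a fixed set of at most~$r$ coordinates.
For a large constant~$C_0$, the terms with $Q(a^\T v)\le C_0/p$ contribute at most $(3H)^r(C_0/p)^r\le(3C_0/R)^r$.

For any other~$v$, let~$q$ be the power of two with $q\le Q(a^\T v)<2q$.
Then $q\le C/R$ by~\eqref{eq:LO}.
Put $\psi_\theta(z)=1-\cos(2\pi\theta z/p)$ and $G_u=\{\theta\in\Z_p:\sum_j\psi_\theta(v_j)\le ur/R^2\}$.
Fourier inversion modulo~$p$ gives $q\le\frac3p\sum_{u\ge1}e^{1-u}|G_u|$.
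Hence $|G_u|\ge c\,pq\,e^{u/2}$ for some integer $u\ge1$.
This implies $u=\cO(\log p)$ and, as $C_0$ is large, $|G_u|>4$.

By Parseval's identity, the average of $\psi_\theta(z)$ over $\theta\in G_u$ is at most $1/2$ for at most $4p/|G_u|<p$ residues~$z$.
Let $\nu(z)^2$ be the average of $\psi_\theta(z)$ over a sample of $\cO(\log p)$ elements of~$G_u$.
By Hoeffding's inequality, the sample can be chosen such that $\nu(z)\le1/2$ holds only for those residues.
Since $\nu$ is subadditive, the Cauchy--Davenport theorem, applied to the $\lfloor1/(2t)\rfloor$-fold sum of the set $\{\nu\le t\}$, yields
\[
|\{z\in\Z_p:\nu(z)\le t\}|\le1+16\,tp/|G_u|\qquad\textrm{for }0<t\le1/2\,.
\]
Therefore,
\begin{equation}\label{eq:partition}
\sum_{z\in\Z_p}e^{-R^2\nu(z)^2/u}\le1+\frac{C\sqrt u\,p}{R|G_u|}+p\,e^{-R^2/(4u)}\le\frac C{Rq}\,.
\end{equation}
On the other hand, $\sum_j R^2\nu(v_j)^2/u\le r$.
So every choice of $q$, $u$ and a sample satisfying~\eqref{eq:partition} accounts for at most $e^r(C/(Rq))^r$ vectors~$v$, which contribute $(C/R)^r$ in total.
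There are $\exp(\cO(\log^2p))\le C^r$ such choices.
\end{proof}

\section{A lower bound on the size of the minors}\label{sec:lower}

\begin{proposition}\label{prop:lower}
Let $A\in\Z^{r\times n}$ be generic and $T=n/r>1$. Then
\[
n\,\Delta(A)\ge\Bigl(\frac{T^2-1}e\Bigr)^{r/2}.
\]
\end{proposition}

\begin{proof}
We first note that $\rho_\sigma(\Z)\le\sqrt{1+\sigma^2}$.
For $\sigma\le1$, this follows from $\rho_\sigma(\Z)\le1+\sigma^2\sum_{k\ne0}e^{-\pi k^2}\le1+0.09\sigma^2$.
For $\sigma\ge1$, use $\rho_\sigma(\Z)=\sigma\rho_{1/\sigma}(\Z)$.

Let $\Lambda=A^\T\Z^r$.
By the Cauchy--Binet formula, $\det\Lambda\le\binom nr^{1/2}\Delta(A)\le(eT)^{r/2}\Delta(A)$.
Let $t_j>0$ be the squared length of the projection of the $j$-th unit vector onto $\lin\Lambda$, so that $\sum_jt_j=r$.
For $k\in\Z$, the set $\{y\in\Lambda:y_j=k\}$ is either empty, or a translate of $\Lambda_j=\{y\in\Lambda:y_j=0\}$ at distance $|k|/\sqrt{t_j}$ from $\lin\Lambda_j$.
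So~\eqref{eq:poisson} gives $\rho_s(\Lambda)\le\rho_s(\Lambda_j)\sqrt{1+s^2t_j}$.

Now let $s^2=T(T^2-1)$, and choose $y\in\Lambda$ with probability $\rho_s(y)/\rho_s(\Lambda)$.
By convexity, the expected number of zero entries of~$y$ is at least
\[
\sum_{j=1}^n(1+s^2t_j)^{-1/2}\ge n(1+s^2/T)^{-1/2}=r\,.
\]
As~$A$ is generic, a non-zero~$y$ has at most $r-1$ zero entries.
Thus $r\le r-1+n/\rho_s(\Lambda)$, and we obtain $n\ge\rho_s(\Lambda)\ge s^r/\det\Lambda$.
\end{proof}

\section{A construction by bordering sparse matrices}\label{sec:sparse}

The goal of this section is the following result.

\begin{proposition}\label{prop:sparse}
There is a constant~$C_1$ such that $\D(r,n)\le(Cn/r)^r$ for $2r\le n\le r^2/C_1$.
\end{proposition}

We put $R=C_1n/r$, so that $2C_1\le R\le r$.
Hence we may assume that~$R$ and~$r$ are large.
Until~$C_1$ is fixed at the end of the proof, no other constant depends on it.
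Let
\[
R_i=R^{100^i}\qquad\textrm{and}\qquad\eps_i=R_i^{-10^{-5}},\qquad\textrm{so that}\quad\eps_{i+1}=\eps_i^{100}\quad\textrm{and}\quad\eps_{i+2}=R_i^{-1/10}\,.
\]
Let $L\ge1$ be minimal with $R_L\ge r^2$, and let $k_i=\lceil\eps_ir\rceil$ for $1\le i\le L$.
Then $R_L<r^{200}$ and
\begin{equation}\label{eq:sizes}
k_i\ge r^{0.99}\,,\qquad k_i+\dots+k_L\le2\eps_ir\,,\qquad\prod_{i=1}^LR_i^{k_i}\le e^r\,.
\end{equation}

Our random matrix~$M$ has $r'$ rows and $2n$ columns of \emph{level}~$0$, with $r'$ as in Lemma~\ref{lem:expander}.
Moreover, it has $k_i$ rows and $k_i$ columns of level~$i$, for $1\le i\le L$.
The entries are independent, and an entry in a row of level~$i$ and a column of level~$j$ has rate $R_{\max\{i,j\}}^2/r$.
For a set~$S$ of~$r$ columns of level~$0$, let $M_S$ arise from~$M$ by deleting the other columns of level~$0$.
Appending the columns of~$X^\T$, with zeros in the rows of positive level, gives a square matrix~$\hat M_S$.
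We want to show that all the $\hat M_S$ are non-singular.

Let $h=k_1+\dots+k_L$.
Then $\hat M_S$ is non-singular if and only if $M_S$ defines a non-degenerate bilinear form on $(Y\oplus\R^h)\times(\R^S\oplus\R^h)$.
We study both sides of this form with a common notation:
\begin{itemize}
\item On the \emph{right side}, $V=\R^S\oplus\R^h$, $U=Y^\perp\subseteq\R^{r'}$, and $B_i$ consists of the rows of level~$i$ of~$M_S$.
\item On the \emph{left side}, $V=Y\oplus\R^h$, $U=\{0\}\subseteq\R^S$, and $B_i$ consists of the rows of level~$i$ of~$M_S^\T$.
\end{itemize}
On both sides, vectors in~$V$ have at most $3r$ coordinates and~$U$ has codimension~$r$.
We define
\[
E_0=\{y\in V:B_0y\in U\}\qquad\textrm{and}\qquad E_i=E_{i-1}\cap\ker B_i\quad\textrm{for }1\le i\le L\,.
\]

\subsection{Properties that hold for all column sets}

Let $y^*(t)$ be the $(\lfloor t\rfloor+1)$-st largest of the numbers~$|y_j|$.
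We call $\sigma(y)=y^*(\gamma r)$ the \emph{size} of~$y$.
For $0\le i<L$, put $u_i=\eps_{i+2}r$ and $j_i=\eps_{i+2}^2r$, and let $u_L=0$.

\begin{lemma}\label{lem:good}
With probability at least $0.9$, the following hold for all~$S$ and on both sides.
\begin{enumerate}[label=(\roman*)]
\item For $0\le i\le L$, the absolute values of the entries of~$M$ whose row and column have level at most~$i$ sum to at most $rR_i^4$.
\item For $0\le i<L$, the restriction of the form to the levels $0,\dots,i$ has nullity at most~$2j_i$.
In particular, $\dim E_i\le2j_i+k_{i+1}+\dots+k_L$.
\item For $0\le i\le L$, every $y\in E_i$ satisfies $y^*(u_i)\le R_i^6\,\sigma(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The sum has expectation at most $9nR_i^2\le rR_i^3$, and we apply Markov's inequality.

(ii) We apply Lemma~\ref{lem:rank} with $j=j_i$.
As $\min\{R_i^2/r,1\}j_i^2\ge rR^{1/5}$, each application fails with probability at most $R^{-3r}$, while there are at most $R^r$ sets~$S$.
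For $i=0$, we apply the lemma to~$Y$ and the columns in~$S$.
For $i\ge1$, the previous left kernel has dimension at most $2j_{i-1}\le k_i$, and adding the columns of level~$i$ reduces it to at most~$j_i$.
The right kernel then has dimension at most $k_i+j_i$, and adding the rows of level~$i$ reduces it to at most~$2j_i$.

(iii) Assume that (i) holds.
Since $u_{i-1}\le k_i/10$, it suffices to prove
\[
y^*(u_i)\le R_i^5\,y^*(k_i/10)\ \textrm{ on }\ker B_i\textrm{ for }i\ge1,\qquad\textrm{and}\qquad y^*(u_0)\le R^5\sigma(y)\ \textrm{ on }E_0\,.
\]
Let~$y$ violate the first inequality, and scale it to $y^*(u_i)=1$.
Let~$I$ consist of its $\lfloor k_i/10\rfloor$ largest coordinates and of all coordinates of level above~$i$, so that $|I|\le k_i/5$.
Setting the coordinates outside~$I$ to zero gives a vector~$x$ with $\|B_ix\|_1\le r/R_i\le k_i$, and $\lfloor u_i\rfloor+1$ entries of~$x$ have absolute value at least one.
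Fixing~$I$, the positions of these entries and their signs confines~$x$ to a set~$P$ as in Lemma~\ref{lem:ball}, with $p\le CR_i^{-3/4}$ by~\eqref{eq:LO}.
So each choice has probability at most $C^{k_i}R_i^{-3k_i/5}$.
This event depends on~$S$ only through~$I$, and there are at most $\binom{3n}{\lfloor k_i/10\rfloor}3^{k_i}\le R_i^{k_i/5}$ choices.

Now let~$y$ violate the second inequality, with $y^*(u_0)=1$.
We argue in the same way, where~$I$ consists of the $\lfloor\gamma r\rfloor$ largest coordinates and of all coordinates of positive level.
Then $|I|\le r/50$, and $B_0x$ has $\ell_1$-distance at most~$r$ from~$U$, so each choice has probability at most $C^rp^{0.98r}$.
On the right side, $p\le CR^{-3/4}$, and there are at most $C^rR^{r/100}$ choices, for all~$S$ together.
On the left side, Lemma~\ref{lem:expander} shows that the part of~$y$ of level~$0$ has $\ell_1$-norm at most $4rR^{-5}$.
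Hence at least $u_0/2$ of the large entries have positive level, and~\eqref{eq:LO} gives $p\le R^{-2}$.
Here there are at most $(CR)^r$ choices, including that of~$S$.
In all cases the union bound gives a total probability below~$1/R$.
\end{proof}

We denote the event in Lemma~\ref{lem:good} by~$\cG$.

\subsection{Almost integral vectors in the kernels}

We now fix~$S$ and a side.
Let $\cG_i\supseteq\cG$ be the event that $B_0,\dots,B_i$ agree with some outcome in~$\cG$.
On~$\cG_i$ we may use all consequences of Lemma~\ref{lem:good} that concern only $B_0,\dots,B_i$.

Put $\alpha_i=\eps_{i+2}r$ for $1\le i\le L$, and $\alpha_0=4\alpha_1=4rR^{-10}$.
An \emph{$i$-witness} is a vector $y\in E_i$ with $\sigma(y)\ge1$ and $f(y)\le\alpha_i$.
For $i<L$, let
\[
H_i=R^{r/k_{i+1}}\qquad\textrm{and}\qquad\tau_i=\inf\bigl(\{H_i\}\cup\{\sigma(y):y\textrm{ is an $i$-witness}\}\bigr)\,.
\]
The choice of the parameters gives
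\begin{equation}\label{eq:H}
\log H_i\le R_i^{1/100}\,,\qquad H_i^{u_i}\le R^{k_{i+1}}\,,\qquad\textrm{and}\qquad H_i^{j_{i-1}}\le R^{k_{i+1}}\ \textrm{ if }i\ge1\,.
\end{equation}

\begin{lemma}\label{lem:start}
For $1\le H\le H_0$, we have $\Pr[\cG_0\textrm{ and }\tau_0<H]\le(C/R)^rH^{k_1}$.
\end{lemma}

\begin{proof}
Let~$y$ be a $0$-witness of size less than~$H$.
Let~$J$ be the set of coordinates of level~$0$ with $|y_j|\le R^6H$ and $\dist(y_j,\Z)\le R^{-4}$, and let $v\in\Z^J$ be the rounding of~$y_J$.
By Lemma~\ref{lem:good}~(iii), at most $h+u_0+\alpha_0R^8\le k_1+4u_0$ coordinates lie outside~$J$.
So~$v$ has at least $\gamma r/2$ non-zero entries, and $\|v\|_\infty\le2R^6H$.

Given~$J$, the vector~$v$ lies in one of $C^r$ fixed affine subspaces of dimension at most~$r$.
On the right side this is trivial.
On the left side, the rounding $\bar v$ of the whole part of~$y$ of level~$0$ satisfies $\|X\bar v\|_1=\cO(r)$.
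Hence $\bar v$ lies in one of $C^r$ translates of~$Y$, which we project to~$\R^J$.

Replacing $y_J$ by~$v$ changes $B_0y$ by at most~$r$ in the $\ell_1$-norm, by Lemma~\ref{lem:good}~(i).
We apply Lemma~\ref{lem:ball} to $P=\{x:x_J=v\}$, with $p=Q(a^\T v)$, where~$a$ is a row of~$B_0$ restricted to~$J$.
Chebyshev's inequality gives $p\ge c/(R^7H)$.
By~\eqref{eq:sizes} and~\eqref{eq:H}, the pair $(J,v)$ thus occurs with probability at most
\[
C^rp^{r-k_1-4u_0}\le C^rH^{k_1}Q(a^\T v)^r\,.
\]
We sum over~$v$ using Lemma~\ref{lem:halasz}, and then over the at most $4^r$ sets~$J$.
\end{proof}

This is where the factor $R^{-r}$ is gained.
The next lemma carries it through the remaining levels.

\begin{lemma}\label{lem:step}
Let $1\le i\le L$ and $1\le H\le e^{R_i}$.
Condition on an outcome of $B_0,\dots,B_{i-1}$ in~$\cG_{i-1}$, and let $E\subseteq E_{i-1}$ be a subspace of dimension at most~$d$, where $k_i\le d\le2k_i$.
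Then the probability that $\cG_i$ holds and~$E$ contains an $i$-witness of size at most~$H$ is at most
\[
R_i^{\cO(k_i)}\,\tau_{i-1}^{-k_i}\,H^{d-k_i+3u_i}\,.
\]
\end{lemma}

\begin{proof}
Write $\tau=\tau_{i-1}$.
Replace the witness~$y$ by its smallest positive multiple that is still an $i$-witness.
It is also an $(i-1)$-witness, so $\theta\le\sigma(y)<2\theta$ for some $\theta\in\{\tau,2\tau,4\tau,\dots\}$ with $\theta\le H$.
Let~$I$ consist of the $\lfloor u_i\rfloor$ largest coordinates of~$y$ and of all coordinates of level at least $i+2$.
Then $|I|\le3u_i$, and there are $R_i^{\cO(k_i)}$ possible pairs $(\theta,I)$.
Fix one, and consider the seminorm $\max_{j\notin I}|y_j|$ on~$E$.
By Lemma~\ref{lem:good}~(iii) and minimality, $y$ lies in
\[
\mathcal Y=\Bigl\{y\in E:\ \max_{j\notin I}|y_j|\le2R_i^6\theta,\quad f(y)\le\alpha_i,\quad f(ty)>\alpha_i\textrm{ for }1/\theta\le t<1\Bigr\}\,.
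\]
This set does not depend on~$B_i$.
We claim that it can be divided into $R_i^{\cO(k_i)}(\theta/\tau)^d$ parts of diameter at most $R_{i+1}^{-5}$.

The usual volume argument divides~$\mathcal Y$ into $(CR_i^6\theta/\tau)^d$ parts of diameter at most $\tau/2$.
If $y,y'$ lie in the same part, then $\sigma(y-y')<\tau$, because $|I|\le\gamma r$.
Moreover, $f(y-y')\le4\alpha_i\le\alpha_{i-1}$.
The definition of~$\tau$ therefore forces $\sigma(y-y')<1$.
By Lemma~\ref{lem:good}~(iii), at most $u_{i-1}$ entries of $y-y'$ exceed $R_{i-1}^6$ in absolute value.
Fix~$y'$, and classify~$y$ by the positions outside~$I$ of these entries and by their nearest integers.
By~\eqref{eq:H}, this gives $R_i^{\cO(k_i)}(3\tau)^{u_{i-1}}=R_i^{\cO(k_i)}$ classes, of diameter at most $2R_{i-1}^6$.
A second volume argument divides each class into $R_i^{\cO(k_i)}$ parts of the required diameter, which proves the claim.

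Now choose a representative~$\bar y$ of a part, and let $P=\{x:x_j=\bar y_j\textrm{ for }j\notin I\}$.
If the part contains a vector of $\ker B_i$, then Lemma~\ref{lem:good}~(i) provides $x\in P$ with $\|B_ix\|_1\le r/R_{i+1}\le k_i$.
For $1/\theta\le t<1$, the coordinates outside~$I$ contribute at least $\alpha_i-|I|/4\ge\alpha_i/4$ to $f(t\bar y)$.
So for every row~$a$ of~$B_i$ and every $x\in P$, inequality~\eqref{eq:esseen} gives
\[
Q(a^\T x)\le C/\theta+C\exp(-2R_i^{1.9})\le C/\theta\,.
\]
By Lemma~\ref{lem:ball}, each part contributes a probability of at most $C^{k_i}\theta^{3u_i-k_i}$.
It remains to sum over all parts and all pairs $(\theta,I)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
We show by induction that for $0\le i<L$,
\begin{equation}\label{eq:tail}
\Pr[\cG_i\textrm{ and }\tau_i<H]\le K_iR^{-r}H^{k_{i+1}}\qquad\textrm{for }1\le H\le H_i\,,
\end{equation}
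where $K_0=C^r$ and $K_i=K_{i-1}R_i^{\cO(k_i)}$.
The case $i=0$ is Lemma~\ref{lem:start}.
Since $H_i^{k_{i+1}}=R^r$, integrating~\eqref{eq:tail} gives
\begin{equation}\label{eq:moment}
\E\bigl[\mathbf 1_{\cG_i}\,\tau_i^{-k_{i+1}}\bigr]\le(1+r\log R)K_iR^{-r}\,.
\end{equation}
For $1\le i<L$, we apply Lemma~\ref{lem:step} with $E=E_{i-1}$ and $d=k_i+k_{i+1}+2u_i+2j_{i-1}$, as permitted by Lemma~\ref{lem:good}~(ii).
Taking expectations, and using~\eqref{eq:H} and~\eqref{eq:moment} for $i-1$, we get~\eqref{eq:tail} for~$i$.
By~\eqref{eq:sizes}, we have $K_{L-1}\le C^r$.

We use the last level twice.
On the left side, let~$E$ consist of the vectors in $E_{L-1}$ that vanish on level~$L$.
On~$\cG$ it has dimension at most $2j_{L-1}\le k_L$.
If $E\cap\ker B_L=\{0\}$, then the form restricted to the rows of level below~$L$ has trivial left kernel.
In this case, the space $E=E_{L-1}$ on the right side has dimension exactly~$k_L$.
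Thus, if $\cG$ holds and $\hat M_S$ is singular, then one of these two spaces~$E$ has dimension at most~$k_L$ and meets $\ker B_L$ non-trivially.
By Cramer's rule, the intersection contains an integer vector $y\ne0$ with $\|y\|_\infty\le r^{\cO(r)}\le e^{R_L}$.
Since $u_L=0$, Lemma~\ref{lem:good}~(iii) gives $\sigma(y)>0$, so~$y$ is an $L$-witness.
Lemma~\ref{lem:step} with $d=k_L$ and~\eqref{eq:moment} now show
\[
\Pr[\cG\textrm{ and }\det\hat M_S=0]\le(C/R)^r\,.
\]
There are at most $(2eR/C_1)^r$ sets~$S$.
So we can fix~$C_1$ such that all $\hat M_S$ are non-singular with probability at least~$0.8$.

To bound the determinants, divide the columns of~$M$ of level~$0$ by~$R$, and the rows and columns of level $i\ge1$ by~$R_i$.
Then every random entry has variance at most~$1/r$.
By Markov's inequality, with probability at least $0.8$ the squared norms of the columns of level~$0$ sum to at most $60n$, and those of positive level sum to at most~$30r$.
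Fix an outcome with all these properties, and keep only the~$n$ shortest columns of level~$0$.
For every remaining~$S$, the squared entries of the rescaled matrix~$\hat M_S$ sum to~$\cO(r)$.
Hadamard's inequality, the AM--GM inequality and~\eqref{eq:sizes} give $|\det\hat M_S|\le(CR)^r$.

Finally, bring the columns of positive level and the appended columns into upper triangular form by unimodular row operations.
The last~$r$ rows of the~$n$ kept columns then form an integer matrix whose minor on~$S$ divides $\det\hat M_S\ne0$.
\end{proof}

\section{A construction from random lattices}\label{sec:dense}

Here we deal with the remaining values of~$n$.

\begin{proposition}\label{prop:dense}
There is a constant~$C_2$ such that $\D(r,n)\le(C_2n/r)^{r-1}$ for all sufficiently large~$r$ and all $n\ge r^{3/2}$.
\end{proposition}

Sampling points and deleting dependent sets loses a factor $\log n$ in this bound, which matters if~$n$ is more than doubly exponential in~$r$.
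We first prove a combinatorial lemma that recovers this factor.

\subsection{A selection lemma}

The lemma is a variant of the theorem of Ajtai, Koml\'os, Pintz, Spencer \& Szemer\'edi~\cite{AKPSS} that allows large blocks and has explicit constants.
Weight processes with an entropy estimate, as in the proof below, are used by Martinsson~\cite{Mar} and Dhawan~\cite{Dha}.

\begin{lemma}\label{lem:select}
Consider a family of subsets of $\{1,\dots,N\}$, called blocks, such that no two blocks share two points and no three blocks meet pairwise in three distinct points.
Let $e_j=\sum_B\binom{|B|}j$, where the sum is over all blocks, and let $r\geq3$ and $0<p<1/4$.
Then there is a set that contains at most $r-1$ points of each block and has size at least
\[
pN-\frac{2(13p)^re_r}{\log(1/(4p))}-(r+1)(13p)^{r+1}e_{r+1}\,.
\]
\end{lemma}

\begin{proof}
Initially, each point~$x$ has weight $w(x)=p$ and each block~$B$ has a counter $h_B=0$.
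A point is \emph{frozen} once its weight is at least~$1/4$.
In step $t=1,\dots,N$, we select~$t$ with probability~$q_t$, where $q_t=0$ if~$t$ is frozen and $q_t=w(t)$ otherwise.
Let~$\xi_t$ be the indicator of this event.
A block $B\ni t$ \emph{acts} in step~$t$, if $h_B<1$ and exactly $r-2$ of its points were selected before.
In this case we add~$q_t$ to~$h_B$, and we multiply the weight of each unfrozen $x\in B$ with $x>t$ by $(1-\xi_t)/(1-q_t)$.
A weight is updated by at most one block per step, so it is a martingale.

Let~$J$ be a subset of a block~$B$.
For each $x\in J$, let $Z_x$ be either~$\xi_x$, or the weight of~$x$ just before a prescribed step $t_x\le x$.
We claim that
\begin{equation}\label{eq:product}
\E\prod_{x\in J}Z_x\le(13p)^{|J|}\,.
\end{equation}
Follow the quantity $e^{-2|J|h_B}\prod_{x\in J}Z_x$ through the process, replacing each~$Z_x$ that is not yet determined by the current weight of~$x$.
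In a step $t\notin B$, at most one factor changes, by the assumptions on the blocks, and its expectation is preserved.
In a step $t\in B$, we have $\E\xi_t\le w(t)$.
The other factors change only if~$B$ acts, and then each grows by a factor of at most $e^{2q_t}$, which is compensated by the counter.
So the quantity is a supermartingale, and~\eqref{eq:product} follows from $h_B\le5/4$.

The expression $w(x)\log(w(x)/p)$ is initially zero and never negative.
An update in step~$t$ raises its expectation by $-w(x)\log(1-q_t)\le2w(x)w(t)$, and requires $r-2$ selected points before~$t$ in the block through~$t$ and~$x$.
By~\eqref{eq:product}, the final weights therefore satisfy
\[
\log\bigl(1/(4p)\bigr)\cdot\E\sum_{x\textrm{ frozen}}w(x)\le\E\sum_xw(x)\log\frac{w(x)}p\le2(13p)^re_r\,.
\]
The expected number of selected points is $pN-\E\sum_{x\textrm{ frozen}}w(x)$.

Finally, suppose that an $r$-subset~$J$ of a block~$B$ is selected.
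Then~$B$ did not act when its $(r-1)$-st point was selected, so $h_B\ge1$ at that time.
The points that contributed to~$h_B$ were not selected, and hence the final weights satisfy $\sum_{z\in B\setminus J}w(z)\ge1$.
By~\eqref{eq:product}, the expected number of such sets~$J$ is at most $(r+1)(13p)^{r+1}e_{r+1}$.
We delete one point from each of them.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:dense}}

Let $\eta=10^{-4}$.
We choose~$C_2$ large, and then assume that~$r$ is large in terms of~$C_2$.
Let $T=n/r\ge\sqrt r$, and define~$R$ and~$s$ by $R^r=(C_2T)^{r-1}$ and $s=R/\sqrt r$.
For a lattice $\Lambda\subseteq\R^r$ of determinant one, let $\Omega=\{x\in\Lambda:0<\|x\|\le R\}$.
It suffices to find~$n$ points of~$\Omega$ any~$r$ of which are linearly independent.
Indeed, by Hadamard's inequality, their coordinates in a basis of~$\Lambda$ form a generic matrix~$A$ with $\Delta(A)\le R^r$.

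Let~$\mu$ be the probability measure on~$\Omega$ proportional to~$\rho_s$.
By~\eqref{eq:poisson} and~\eqref{eq:ban}, we have $\rho_s(\Omega)\ge0.8s^r-1\ge s^r/2$, so that $\mu(x)\le2s^{-r}\rho_s(x)$.

\paragraph{Choosing the lattice.}
Let~$\Lambda$ be a Haar random lattice of determinant one.
The mean value theorem of Siegel and Rogers~\cite{Rog} states that, for $j<r$, the expected sum of a non-negative measurable function over all linearly independent $j$-tuples in~$\Lambda$ equals its integral over $(\R^r)^j$.
The case $j=1$, applied to~$\Lambda^*$, shows that with probability at least $3/4$,
\begin{equation}\label{eq:dual}
\lambda_1(\Lambda^*)\ge\sqrt r/10\,.
\end{equation}

A \emph{circuit} is a minimal linearly dependent tuple.
A circuit of size $2\le\ell\le r$ in~$\Omega$ satisfies a primitive relation $v\in\Z^\ell$ without zero entries.
If $\ell=r$ and~\eqref{eq:dual} holds, then $\|v\|_\infty\le R^{r-1}$ by Cramer's rule, because all sublattices of rank $r-1$ have determinant at least one.
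Let the rows of~$G$ be a basis of $v^\perp\cap\Z^\ell$.
The tuples in~$\Lambda$ of rank $\ell-1$ with relation~$v$ are the products $ZG$, where~$Z$ has $\ell-1$ independent columns in~$\Lambda$.
So their expected total Gaussian weight is
\[
\int\rho_s(ZG)\,dZ=s^{r(\ell-1)}\det(GG^\T)^{-r/2}=s^{r(\ell-1)}\|v\|^{-r}\,.
\]
We have $\|v\|\ge\sqrt\ell$, and for $t\ge1$ at most $(Ct)^\ell$ integer vectors have norm at most $t\sqrt\ell$.
We sum over dyadic~$t$ and apply Markov's inequality for each~$\ell$.
This yields a lattice with~\eqref{eq:dual} for which the probability~$\pi_\ell$ that~$\ell$ independent samples from~$\mu$ form a circuit satisfies
\[
\pi_\ell\le C^r(r/\ell)^{r/2}R^{-r}\quad\textrm{for }\ell<r\,,\qquad\textrm{and}\qquad\pi_r\le C^rR^{-r}\log n\,.
\]
Fix this lattice, and take $N=Wn$ independent samples from~$\mu$, for an integer $W\ge2$.
The expected number of circuits of size~$\ell$ is at most $(eWTr/\ell)^\ell\pi_\ell$.
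As $(r/\ell)^\ell\le e^r$ and~$C_2$ is large, this is at most
\begin{equation}\label{eq:circuits}
n(\eta W)^r\sqrt r/T\quad\textrm{for }\ell<r\,,\qquad\textrm{and}\qquad n(\eta W)^r\log n\quad\textrm{for }\ell=r\,.
\end{equation}
If $\log n\le4^r$, we take $W=2$ and delete a point from each circuit of size at most~$r$.
In expectation at least~$n$ points remain, and we are done.

From now on, let $\log n>4^r$.
We put $W=\lceil n^{1/r^3}\rceil$, $F=n^{2/r^2}$ and $\delta=1/(10r)$.
Then $s\ge n^{0.99}$ and $n^{-\delta}=F^{-r/20}$, and every quantity of the form $e^{\cO(r^3)}W^{r}\log n$ is at most~$F$.

\paragraph{Estimates for hyperplanes.}
A lattice hyperplane is of the form $H=y^\perp$ with $y\in\Lambda^*$ primitive, and then $\det(\Lambda\cap H)=\|y\|$.
We call $\beta(H)=n/(s\|y\|)$ its \emph{load}.
We need four facts.
\begin{enumerate}[label=(\alph*)]
\item At most $n(\eta r)^{r-1}\beta^{-r}$ hyperplanes have load at least~$\beta$.
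\item If $\beta(H)\ge n^{-1/2}$, then $n\mu(H)\le4\beta(H)$.
\item If~$H$ is spanned by points of~$\Omega$, then $\|y\|\le R^{r-1}$ and $n\mu(H)\le r^r\beta(H)$.
\item Every subspace of codimension two has measure at most $n^{-1.9}$.
\end{enumerate}
For (a), a packing argument based on~\eqref{eq:dual} gives the bound $(30n/(R\beta))^r$.
In (b) we have $\|y\|\le s$.
The dual of $\Lambda\cap H$ is the projection of~$\Lambda^*$ onto~$H$, and all rank two sublattices of~$\Lambda^*$ have determinant at least $r/200$.
So this dual has minimum at least $r/(200\|y\|)\ge\sqrt r/s$, and~\eqref{eq:poisson} and~\eqref{eq:ban} give $\rho_s(\Lambda\cap H)\le2s^{r-1}/\|y\|$.
For (c) and (d), let~$V$ be a subspace spanned by points of~$\Omega$.
By~\eqref{eq:henk}, we have $\mu(V)\le2s^{-r}(6R)^{\dim V}/\det(\Lambda\cap V)$.
Together with Hadamard's inequality, this proves~(c).
It also proves~(d), since $\det(\Lambda\cap V)=\det(\Lambda^*\cap V^\perp)\ge10^{-r}$ by Minkowski's first theorem.

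We call a hyperplane \emph{heavy} if its load is at least $n^{-\delta}$, and \emph{light} if it is not heavy and is spanned by points of~$\Omega$.
A point $x\in\Omega$ is \emph{good} if
\begin{itemize}
\item it lies in no hyperplane of load at least~$r$,
\item it lies in at most $n^{1/10}$ heavy hyperplanes, and
\item it forms a circuit with $r-1$ independent samples with probability at most $F/N^{r-1}$.
\end{itemize}
By (a) and (b), the measures of all hyperplanes of load at least $\beta\ge n^{-1/2}$ sum to at most $16(\eta r/\beta)^{r-1}$.
With the bound on~$\pi_r$ and Markov's inequality, we see that the good points have measure at least~$0.9$.

Let~$J$ be a set of $r-q$ independent good points that lies in at most one heavy hyperplane, where $2\le q\le r-2$.
Then
\begin{equation}\label{eq:completion}
\sum_{H\supseteq J,\ H\textrm{ light}}(N\mu(H))^q\le Fn^{-\delta}\,.
\end{equation}
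Indeed, the lattice $\Lambda^*\cap J^\perp$ has rank~$q$, its first minimum is at least $n/(sr)$, and its second minimum is at least $h_0=n^{1+\delta}/s$.
By~\eqref{eq:henk}, for $h\ge h_0$ it has at most $C^r(hsr/n)(h/h_0)^{q-1}$ vectors with norm in $[h,2h]$.
By~(c), they contribute at most $C^r(Wr^r)^qr\,n^{-\delta(q-1)}$ to the sum, and only $\cO(r\log n)$ dyadic values of~$h$ occur.

\paragraph{Removing short cycles.}
From our~$N$ samples, we delete all points that are not good, a point from each circuit of size less than~$r$, and a point from each pair of good points that lies in two heavy hyperplanes.
By~(d), the expected number of such pairs is at most $N^2n^{1/5-1.9}$.
Afterwards, any $r-1$ points are independent.
A \emph{block} is the set of all remaining points in a hyperplane, provided that there are at least~$r$ of them.
Every $r$-subset of a block is a circuit, and two blocks share at most $r-2$ points.
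We now delete a point from each configuration of the following three types.

\emph{Type 1.}
If two blocks intersect in a set~$J$ with $|J|\ge2$, then one of them spans a light hyperplane.
So there are a circuit of size~$r$ containing~$J$, and $r-|J|$ further points in a light hyperplane through~$J$.
By~\eqref{eq:completion}, the expected number of these configurations is at most $NF\cdot2^r\cdot Fn^{-\delta}$.

\emph{Type 2.}
After these deletions, suppose that three blocks meet pairwise in distinct points $x,x',x''$, and that the block through $x',x''$ spans a light hyperplane.
Then there are two circuits of size~$r$ that share only~$x$ and contain $x'$ and~$x''$, respectively, and $r-2$ further points in a light hyperplane through $x',x''$.
The expected number of these configurations is at most $NF^2\cdot r^2\cdot Fn^{-\delta}$.

\emph{Type 3.}
If all three blocks span heavy hyperplanes, then~$x'$ lies in a heavy hyperplane through~$x$, and $x''$ lies in two distinct heavy hyperplanes, one through~$x$ and one through~$x'$.
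By (b) and~(d), the expected number of such triples is at most $N\cdot4rWn^{1/10}\cdot Nn^{1/5-1.9}$.

In view of these estimates and~\eqref{eq:circuits}, at least $N/2$ points remain in expectation, and their blocks satisfy the assumptions of Lemma~\ref{lem:select}.

\paragraph{Applying the selection lemma.}
By~\eqref{eq:circuits}, we have $\E e_r\le n(\eta W)^r\log n$.
For $e_{r+1}$, we sum over the hyperplanes of load less than~$r$ that are spanned by points of~$\Omega$.
Splitting the loads dyadically and using (a), (b) and~(c) gives
\[
\sum_H(n\mu(H))^{r+1}\le n(\eta r)^{r-1}\bigl(2r\cdot8^{r+1}+2n^{-1/2}(2r^r)^{r+1}\bigr)\le3n\,\eta^{r-1}r^r8^{r+1}\,.
\]
Hence $(r+1)\E e_{r+1}\le\sum_H(N\mu(H))^{r+1}/r!\le nW^{r+1}(30\eta)^{r-1}$.
We apply Lemma~\ref{lem:select} with $p=4/W$.
The expected size of the resulting set is at least
\[
2n-4r^3(52\eta)^rn-52^{r+1}(30\eta)^{r-1}n\ge n\,,
\]
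and any~$r$ of its points are linearly independent.\qed

\section{Combining the bounds and proofs of the main results}\label{sec:proofs}

For $A\in\Z^{r\times n}$ of rank~$r$, let the rows of $A^*\in\Z^{(n-r)\times n}$ be a basis of $\ker A\cap\Z^n$.
Up to sign, the maximal minors of~$A^*$ are the complementary minors of~$A$, divided by their greatest common divisor.
In particular, $\D(r,n)=\D(n-r,n)$.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By duality, we may assume that $k=r$, so that $T=n/r\ge2$.
Then $(T^2-1)/e\ge(T/1.91)^2$, and Proposition~\ref{prop:lower} gives
\[
1.91\,r\,\D(r,n)\ge(T/1.91)^{r-1}\,.
\]
Since $r\cdot1.91^r\le8^{r-1}$, we get $\D(r,n)\ge(T/8)^{r-1}$.
Since $T/1.91\ge T^{0.06}$, we also get $\D(r,n)\ge cT^{r/50}$.
Moreover, $\D(r,n)\ge2$, because $U_{r,n}$ is not a binary matroid.
Together with $\binom nr\le T^{3r}$, this shows $\binom nr\le\D(r,n)^C$.

For large~$r$, the upper bound follows from Propositions~\ref{prop:sparse} and~\ref{prop:dense}, as $T\le r$ in the range of the former.
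For bounded~$r$, we use a Vandermonde construction as in~\cite{KKS}.
Let $n\le p\le2n$ be a prime.
By Minkowski's theorem, for $t=1,\dots,n$ the lattice $\Z(1,t,\dots,t^{r-1})^\T+p\Z^r$ contains a non-zero vector with entries of absolute value at most $p^{1-1/r}$.
Any~$r$ of these vectors are independent modulo~$p$, and so $\D(r,n)\le r^{r/2}(2n)^{r-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $n=\g'(\Delta,r)\ge r+1$ and $\ell=\log_2\Delta$, and let~$C$ be the constant of Theorem~\ref{thm:D}.

First, let $\ell\le r$ and $m=\ell/\log_2(2r/\ell)$.
If $k=\min\{r,n-r\}\ge2$, then $(n/k)^k\le\binom nr\le\Delta^C$.
This gives $k\le C\ell$, hence $n/k\ge\max\{2,r/(C\ell)\}$, and hence $k=\cO(m)$.
If $k=r$, then also $n\le2^Cr$.
So $n-r=\cO(1+m)$ in all cases.
Conversely, let $j=\lfloor cm\rfloor$ for a small constant~$c$.
If $j\ge2$, then $\log_2\D(r,r+j)\le j\log_2(2Cr/j)\le\ell$, so that $n-r\ge j$.

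Now let $\ell\ge r$.
Theorem~\ref{thm:D} shows that $n\le8r\Delta^{1/(r-1)}$.
It also shows that $n\ge\lfloor r\Delta^{1/(r-1)}/C\rfloor$, whenever this number is at least~$2r$.
Otherwise, $\Delta^{1/(r-1)}=\cO(1)$, and $n-r\ge\g'(2^r,r)-r\ge cr$ by the first case.
\end{proof}

For the algorithm, we use dynamic programming over binary digits, a scaling idea related to that of Jansen \& Rohwedder~\cite{JR}.
For the problem of counting lattice points in a polytope, a randomized algorithm that is polynomial in~$\Delta(A)$ and $\binom nr$ is due to Gribanov, Shumilov, Malyshev \& Zolotykh~\cite{GSMZ}.

\begin{proof}[Proof of Corollary~\ref{cor:IP}]
Let $\Delta=\Delta(A)$, $\Lambda=A^\T\Z^r$ and $k=\min\{r,n-r\}$.
By Theorem~\ref{thm:D}, we have $2^k\le\binom nr\le n+\Delta^C$.
If the linear relaxation is unbounded, it suffices to decide feasibility, and we replace the objective by zero.
So either the program is infeasible, or it has an optimal solution~$x^*$ whose slack vector $b-A^\T x^*$ has entries less than~$2^m$, where~$m$ is polynomial in the input size~\cite[Ch.~17]{Sch}.

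\emph{Case 1:} $k=r$.
Call $\lfloor(b-A^\T x)/2^i\rfloor$ the $i$-\emph{state} of $x\in\Z^r$; it determines the $(i+1)$-state.
By adding a suitable vector of $2^i\Z^r$, we \emph{normalize}~$x$ so that its $i$-state is the canonical representative of its class modulo~$\Lambda$, where~$0$ represents~$\Lambda$.
We start with the normalization of $x=0$ for $i=0$.
To pass from~$i$ to $i+1$, we form all $x+2^i\xi$ with~$x$ stored and $\xi\in\{0,1\}^r$, normalize them, and store a best one for each $(i+1)$-state.
By induction, some stored~$x$ has a translate by $2^i\Z^r$ that has the same $i$-state as~$x^*$ and is at least as good as~$x^*$.
So a vector with $m$-state~$0$ is stored if and only if the program is feasible, and this vector is optimal.

To count the states, choose a generic $\zeta\in(0,1)^n$.
The $i$-state of~$x$ is determined by the chamber containing $x/2^i$ in the simple periodic arrangement of the hyperplanes $(A^\T u)_j\in(b_j+\zeta_j)/2^i+\Z$.
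Modulo~$\Z^r$, this arrangement has at most $\binom nr\Delta$ vertices, and hence at most $2^r\binom nr\Delta$ chambers.

\emph{Case 2:} $k=n-r$.
We optimize a linear function over the slack vectors $y\in\Z^n_{\ge0}\cap(b+\Lambda)$.
Such a~$y$ with entries less than~$2^m$ is built from~$0$ in rounds $i=m-1,\dots,0$, each of which doubles the current vector and then, for $j=1,\dots,n$, optionally adds the $j$-th unit vector.
During round~$i$, the current vector has $\ell_\infty$-distance at most~$2$ from $2^{-i}b+\lin\Lambda$, which can be tested by linear programming.
After each operation, we store a best vector for each class modulo~$\Lambda$ with this property, and in the end we read off the class of~$b$.
The matrix~$A^*$ maps these classes, at most $\Delta$-to-one, to integer points in a translate of the zonotope $A^*[-2,2]^n$.
This zonotope is tiled by $\binom nk$ parallelepipeds, each with at most $5^k\Delta$ integer points.

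In both cases, the number of stored vectors is polynomial in~$n$ and~$\Delta$, and their encoding length is polynomial in the input size.
\end{proof}

\section{Limitations and open questions}\label{sec:limits}

We made no attempt to optimize the constant~$C$ in Theorem~\ref{thm:D}, and the value that results from Section~\ref{sec:sparse} is very large.
Moreover, our constructions are probabilistic, and they bound $\Delta(A)$ without prescribing its exact value.
So the upper bounds in Theorem~\ref{thm:main} hold for $\g(\Delta,r)$ as well, whereas the lower bounds are proved only for its monotone envelope $\g'(\Delta,r)$.
Whether $\g(\Delta,r)$ is eventually non-decreasing in~$\Delta$ is asked in~\cite{KS}.
We add the following questions.

\begin{question}\
\begin{enumerate}[label=(\roman*)]
\item Does $\D(r,2r)^{1/r}$ converge, and is there an explicit family of generic $r\times2r$ matrices with minors of size $2^{\cO(r)}$?
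\item Does $\g'(\Delta,r)/\Delta^{1/(r-1)}$ converge as $\Delta\to\infty$, for fixed $r\ge3$?
\end{enumerate}
\end{question}

\end{document}
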